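\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\Gr}{Gr}
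\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ddim}{\mathbf{dim}}

\title{The image of the Caldero-Chapoton map via independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be an acyclic quiver. When $Q$ is affine, Dupont proved that the
Caldero-Chapoton characters of all objects, rigid or not, generate exactly the
cluster algebra $\cA(Q)$. We give a short proof, valid over $\Z$ for every
acyclic quiver. It uses only the Laurent phenomenon and the basic properties
of Euler characteristics. The same method shows that the generic variables
form a $\Z$-basis of $\cA(Q)$. We also recover Dupont's comparison between
generic variables and cluster monomials.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
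\tableofcontents

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ} are defined by a
recursive process, which makes it hard to decide whether a given Laurent
polynomial belongs to one of them. This is the first question to settle when
one tries to build bases from quiver representations, as Dupont did with his
generic variables \cite{Dupont}.

Throughout, $Q$ is a finite connected quiver without oriented cycles, with
vertex set $Q_0$. A \emph{module} is a finite dimensional complex
representation of $Q$, and $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. We write
$\cA(Q)$ for the coefficient-free cluster algebra over $\Z$ with initial
cluster $\bu=(u_i\mid i\in Q_0)$. Mutation at $i$ replaces $u_i$ by a variable
$u_i'$, and
$$\cL=\Z[u_i,u_i'\mid i\in Q_0]\subset\cA(Q)$$
is the \emph{lower bound} of \cite{BFZ}. The Caldero-Chapoton map $X_?$
attaches a Laurent polynomial to each object of the cluster category of $Q$
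\cite{CC,CK}. Its values generate a ring $\im(X_?)$, which is simply the ring
generated by the $u_i$ and the characters $X_M$ of modules.

Dupont's theorem \cite[Theorem 5.8]{Dupont} states that
$$\cA(Q)=\im(X_?)$$
when $Q$ is affine. His proof uses the Caldero-Keller correspondence
\cite{CK}, the structure of tubes, generalized Chebyshev polynomials, Palu's
cluster characters \cite{Palu}, and the equality of $\cA(Q)$ with its upper
cluster algebra. Geiss, Leclerc and Schr\"oer obtained the result over $\C$
for all acyclic quivers, through preprojective algebras and dual semicanonical
bases \cite{GLS}. The shortest earlier route that we know has two steps. The
mutation theory of representations of quivers with potential \cite{DWZ} places
$\im(X_?)$ between the cluster algebra and the upper cluster algebra (see
\cite{CLS}), and Muller's localization argument \cite{MullerAU} shows that
these two algebras are equal.

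In this paper, we prove that $\cA(Q)=\cL=\im(X_?)$ for every acyclic quiver
(Theorem \ref{theorem:main}) without mutating any representation and without
any homological algebra. The new step is Lemma \ref{lem:characters}. If one
forgets the components of a submodule at a set $I$ of pairwise non-adjacent
vertices, the fibres are products of ordinary grassmannians. The binomial
formula then displays $X_M$ as a polynomial in the $u_i,u_i'$ with $i\in I$,
whose coefficients are Laurent polynomials in the other variables. At a single
vertex, this fibration was used in \cite{CZ} and in the proof of
\cite[Lemma 5.2]{DWZ}. The two other steps, Lemmas \ref{lem:clusters} and
\ref{lem:gluing}, are due to Muller \cite{MullerWP,MullerAU}; we prove them
in full in the form that we need.

The proof of the theorem ends in Section \ref{section:image}, and the later
sections are complements. In Section \ref{section:bases}, we show that the
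generic variables form a $\Z$-basis of $\cA(Q)$. This was conjectured in
\cite{Dupont} and proved there for the Kronecker quiver; see \cite{DXX} for
affine quivers and \cite{GLS} for acyclic quivers over $\C$. In Sections
\ref{section:monomials} and \ref{section:affine}, we shorten Dupont's
arguments comparing generic variables with cluster monomials. Like his, they
rely on the Caldero-Keller correspondence, which we use nowhere else.

\section{Characters and generic variables}

\begin{notation}
Sums and products indexed by $j\to i$ or $i\to j$, with $i$ fixed, run over
the arrows ending or starting at $i$, counted with multiplicity. We set
$$p_i=\prod_{j\to i}u_j,\qquad q_i=\prod_{i\to j}u_j,\qquad
\text{so that}\qquad u_iu_i'=p_i+q_i.$$
The standard basis of $\Z^{Q_0}$ is $(\alpha_i)$. For $\bc\in\Z^{Q_0}$, we
write $[\bc]_+=(\max(c_i,0))_i$ and $\bu^{\bc}=\prod_iu_i^{c_i}$, and we
define $\bp^{\bc}$, $\bq^{\bc}$, $(\bu')^{\bc}$ in the same way. The Euler
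form is
$$\langle\be,\bff\rangle=\sum_ie_if_i-\sum_{\alpha:i\to j}e_if_j,$$
where the last sum runs over all the arrows.
\end{notation}

\begin{defi}[\cite{CC}]
Let $M$ be a module of dimension vector $\bd$, and let $\Gr_{\be}(M)$ be the
projective variety of its submodules of dimension vector $\be$. The
\emph{character} of $M$ is
$$X_M=\sum_{\be}\chi(\Gr_{\be}(M))\,m_{\be},\qquad\text{where}\quad
m_{\be}=\bu^{-\bd}\,\bp^{\bd-\be}\,\bq^{\be}.$$
\end{defi}

This is the usual formula, because the exponent of $u_i$ in $m_{\be}$ is
\begin{equation}\label{eq:exponent}
-d_i+\sum_{j\to i}e_j+\sum_{i\to j}(d_j-e_j)
=-\langle\be,\alpha_i\rangle-\langle\alpha_i,\bd-\be\rangle.
\end{equation}
For the simple module $S_i$, it gives $X_{S_i}=(p_i+q_i)/u_i=u_i'$.

We use the following standard properties of the Euler characteristic of
complex varieties (see \cite[Section 4.1]{Dimca}). It is additive over finite
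partitions into locally closed subsets. For a morphism $\pi:Y\to Z$, the
function $z\mapsto\chi(\pi^{-1}(z))$ is constructible, and if it has a constant
value $c$, then $\chi(Y)=c\,\chi(Z)$. The grassmannian of $k$-dimensional
subspaces of $\C^r$ has Euler characteristic $\binom rk$.

By constructibility, $M\mapsto X_M$ is constant on a dense open subset
$U_{\bd}$ of the affine space $\rep(Q,\bd)$ of representations of dimension
vector $\bd$.

\begin{defi}[\cite{Dupont}]
For $\bd\in\N^{Q_0}$, this constant value is the \emph{generic variable}
$X_{\bd}$. For $\bd\in\Z^{Q_0}$, one sets
$X_{\bd}=\bu^{[-\bd]_+}X_{[\bd]_+}$. The set of all the $X_{\bd}$ is denoted by
$\cG(Q)$.
\end{defi}

\section{The image of the Caldero-Chapoton map}\label{section:image}

A subset $I\subset Q_0$, possibly empty, is \emph{independent} if no arrow has
both ends in $I$. For such a subset, we set
$$R_I=\Z[u_j^{\pm1}\mid j\notin I],\qquad \cL_I=R_I[u_i,u_i'\mid i\in I].$$
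For $i\in I$, the monomials $p_i$ and $q_i$ are units of $R_I$.

\begin{lemma}\label{lem:characters}
For every module $M$ and every independent set $I$, we have $X_M\in\cL_I$.
\end{lemma}

\begin{proof}
Let $\pi$ be the morphism sending a submodule $N\subset M$ to the family of
subspaces $(N_j)_{j\notin I}$. Its image $Y$ is a projective variety. For
$V=(V_j)\in Y$ and $i\in I$, consider the subspaces of $M_i$
$$A_i=\sum_{\alpha:j\to i}M_\alpha(V_j),\qquad
B_i=\bigcap_{\alpha:i\to j}M_\alpha^{-1}(V_j),$$
where an empty intersection is $M_i$. Since $I$ is independent, $\pi^{-1}(V)$
is the variety of all families of subspaces $(N_i)_{i\in I}$ with
$A_i\subset N_i\subset B_i$. It is not empty, so $A_i\subset B_i$.

Partition $Y$ into finitely many locally closed subsets $Z$ according to the
values of
$$f_j=\dim V_j\quad(j\notin I),\qquad
f_i=\dim A_i,\quad r_i=\dim B_i/A_i\quad(i\in I).$$
The submodules lying over a point of $Z$ have dimension vectors
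$\bff+\sum_{i\in I}k_i\alpha_i$ with $0\le k_i\le r_i$. For given $(k_i)$, they
form a product of grassmannians, with Euler characteristic
$\prod_i\binom{r_i}{k_i}$. As $m_{\be+\alpha_i}=m_{\be}\,q_i/p_i$, we get
$$X_M=\sum_Z\chi(Z)\,m_{\bff}\prod_{i\in I}\Bigl(1+\frac{q_i}{p_i}\Bigr)^{r_i}
=\sum_Z\chi(Z)\,m_{\bff}\prod_{i\in I}\Bigl(\frac{u_iu_i'}{p_i}\Bigr)^{r_i},$$
where $\bff$ and the $r_i$ depend on $Z$.

It remains to check that, for $i\in I$, the exponent of $u_i$ in $m_{\bff}$ is
at least $-r_i$. With $\bd=\ddim M$, the definitions of $A_i$ and $B_i$ give
$$\sum_{j\to i}f_j\ge\dim A_i,\qquad \sum_{i\to j}(d_j-f_j)\ge d_i-\dim B_i.$$
By \eqref{eq:exponent}, this exponent is at least $\dim A_i-\dim B_i=-r_i$.
\end{proof}

The next lemma uses the Laurent phenomenon \cite[Theorem 3.1]{FZ}: every
element of $\cA(Q)$ is a Laurent polynomial over $\Z$ in the variables of any
given cluster.

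\begin{lemma}[\cite{MullerAU}]\label{lem:clusters}
For every independent set $I$, we have $\cA(Q)\subset\cL_I$.
\end{lemma}

\begin{proof}
Write $x\in\cA(Q)$ as $\sum_{\bc\in\Z^I}\lambda_{\bc}\bu^{\bc}$ with
$\lambda_{\bc}\in R_I$. Fix $\bc$ and let $K=\{i\in I\mid c_i<0\}$. Mutation at
one vertex of $I$ does not change the exchange relations at the others, so
replacing $u_k$ by $u_k'$ for all $k\in K$ yields a cluster. Hence
$$x=\sum_{\bb\in\Z^I}\mu_{\bb}\prod_{k\in K}(u_k')^{-b_k}
\prod_{i\in I\setminus K}u_i^{b_i}\qquad\text{with }\mu_{\bb}\in R_I.$$
The term indexed by $\bb$ is $\bu^{\bb}$ times an element of the fraction
field of $R_I$. So $\lambda_{\bc}\bu^{\bc}$ equals the term indexed by $\bc$,
which lies in $\cL_I$ by the choice of $K$.
\end{proof}

\begin{lemma}[\cite{MullerWP,MullerAU}]\label{lem:gluing}
If $x\in\cL_I$ for every independent set $I$, then $x\in\cL$.
\end{lemma}

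\begin{proof}
Otherwise, the ideal $\{f\in\cL\mid fx\in\cL\}$ is contained in a maximal ideal
$\mathfrak m$ of $\cL$. Let $I=\{i\mid u_i\in\mathfrak m\}$.

Suppose that some arrow has both ends in $I$. Since $Q$ is acyclic, there is a
longest path with all its vertices in $I$. Its last vertex $k$ receives an
arrow from $I$ and sends none to $I$. Thus $p_k\in\mathfrak m$ and
$q_k\notin\mathfrak m$, which contradicts $p_k+q_k=u_ku_k'\in\mathfrak m$.

So $I$ is independent and $x\in\cL_I$. Then $fx\in\cL$ for some monomial $f$ in
the $u_j$ with $j\notin I$. This gives $f\in\mathfrak m$, which is impossible
since $\mathfrak m$ is prime.
\end{proof}

\begin{theorem}\label{theorem:main}
Let $Q$ be an acyclic quiver. Then
$$\cA(Q)=\cL=\im(X_?).$$
\end{theorem}

\begin{proof}
Both $\cA(Q)$ and $\im(X_?)$ contain the $u_i$ and the $u_i'=X_{S_i}$, hence
they contain $\cL$. By Lemmas \ref{lem:characters} and \ref{lem:clusters}, both
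are contained in every $\cL_I$. By Lemma \ref{lem:gluing}, both are contained
in $\cL$.
\end{proof}

\begin{corol}
For every acyclic quiver $Q$, the generic variables belong to $\cA(Q)$.
\end{corol}

\begin{example}
Let $Q$ be the Kronecker quiver $1\leftleftarrows2$, and let $M$ be
indecomposable of dimension vector $(1,1)$. For $I=\{1\}$ and $I=\{2\}$, the
proof of Lemma \ref{lem:characters} gives $u_2X_M=u_1+u_1'$ and
$u_1X_M=u_2+u_2'$. The relation $1=u_1u_1'-u_2^2$ glues these into
$$X_M=u_1'(u_2+u_2')-u_2(u_1+u_1')=u_1'u_2'-u_1u_2.$$
\end{example}

\begin{remark}
One cannot work with one vertex at a time, even in affine type. In type
$\tilde{\mathbb D}_4$, with central vertex $0$, the element
$(1+u_0)/(u_1u_2)$ is a Laurent polynomial in the initial cluster and in all
the adjacent ones. It equals $u_1'u_2'/(1+u_0)$, so it does not lie in
$\cA(Q)$.
\end{remark}

\section{Generic bases}\label{section:bases}

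For $\bc\in\Z^{Q_0}$, the \emph{standard monomial} $z_{\bc}$ and its
\emph{height} $h(\bc)$ are
$$z_{\bc}=\bu^{[-\bc]_+}(\bu')^{[\bc]_+},\qquad h(\bc)=\sum_i\max(c_i,0).$$
We number the vertices so that $i<j$ for every arrow $i\to j$.

\begin{lemma}[\cite{BFZ}]\label{lem:standard}
The standard monomials form a $\Z$-basis of $\cL$. For $\ba,\bb\in\N^{Q_0}$,
the expansion of $\bu^{\ba}(\bu')^{\bb}$ involves only heights at most
$h(\bb)$.
\end{lemma}

\begin{proof}
Replacing $u_iu_i'$ by $p_i+q_i$ lowers the degree in $\bu'$. This proves that
the $z_{\bc}$ span $\cL$, with the stated bound. The lexicographically smallest
Laurent monomial of $z_{\bc}$ is $\bu^{-\bc}\prod_i q_i^{\max(c_i,0)}$, where
$i$ runs over the vertices which are not sources. Its exponent of $u_j$ is
$-c_j$ plus a function of the $c_i$ with $i<j$. So this monomial determines
$\bc$, and the $z_{\bc}$ are linearly independent.
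\end{proof}

\begin{prop}\label{prop:triangular}
If $M$ is a module of dimension vector $\bd$, then
$$X_M\in z_{\bd}+\sum_{h(\bc)<h(\bd)}\Z\,z_{\bc}.$$
\end{prop}

\begin{proof}
We introduce two coefficients in order to obtain a grading. Replace $\Z$ by
$\Z[s^{\pm1},t^{\pm1}]$, each $p_i$ by $sp_i$ and each $q_i$ by $tq_i$ in the
definitions of $u_i'$, $X_M$, $z_{\bc}$, $\cL$ and $\cL_I$. Since $s$ and $t$
are units, the proofs of Lemmas \ref{lem:characters} and \ref{lem:gluing} and
the spanning argument of Lemma \ref{lem:standard} apply unchanged. Marking the
new elements with a tilde, we obtain a finite sum
\begin{equation}\label{eq:expansion}
\tilde X_M=\sum_{\bc}g_{\bc}\,\tilde z_{\bc},\qquad
g_{\bc}\in\Z[s^{\pm1},t^{\pm1}].
\end{equation}
Here $\tilde X_M$ and $\tilde z_{\bc}$ are homogeneous polynomials in $s,t$, of
degrees $h(\bd)$ and $h(\bc)$. We may therefore take $g_{\bc}$ homogeneous of
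degree $h(\bd)-h(\bc)$.

At $t=0$, the element $\tilde z_{\bc}$ becomes
$s^{h(\bc)}\bu^{-\bc}\bp^{[\bc]_+}$. Its exponent of $u_j$ is $-c_j$ plus a
function of the $c_i$ with $i>j$. These specializations are thus linearly
independent over $\Z[s^{\pm1}]$. It follows that no $g_{\bc}$ involves a
negative power of $t$, since the lowest such power in \eqref{eq:expansion}
would give a linear relation between them. The same holds for $s$, using the
monomials $\bu^{-\bc}\bq^{[\bc]_+}$.

So the $g_{\bc}$ are polynomials. By homogeneity, $g_{\bc}=0$ if
$h(\bc)>h(\bd)$, and $g_{\bc}\in\Z$ if $h(\bc)=h(\bd)$. At $t=0$, only the zero
submodule contributes to $\tilde X_M$, so $\tilde X_M$ and $\tilde z_{\bd}$
have the same specialization. Hence $g_{\bd}=1$, and $g_{\bc}=0$ for the other
$\bc$ of height $h(\bd)$. We conclude by setting $s=t=1$.
\end{proof}

\begin{corol}
Let $Q$ be an acyclic quiver. For each $\bd\in\N^{Q_0}$, choose any module
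$M(\bd)$ of dimension vector $\bd$. Then the elements
$\bu^{[-\bd]_+}X_{M([\bd]_+)}$, for $\bd\in\Z^{Q_0}$, form a $\Z$-basis of
$\cA(Q)$. In particular, $\cG(Q)$ is a $\Z$-basis of $\cA(Q)$.
\end{corol}

\begin{proof}
By Proposition \ref{prop:triangular} and Lemma \ref{lem:standard}, the element
indexed by $\bd$ is $z_{\bd}$ plus an integral combination of standard
monomials of smaller height. By induction on the height, these elements form a
basis of $\cL=\cA(Q)$. Choosing $M(\bd)\in U_{\bd}$ gives $\cG(Q)$.
\end{proof}

\section{Cluster monomials among generic variables}\label{section:monomials}

For a non-zero Laurent polynomial $x$, the \emph{denominator vector} $\den(x)$
is the vector $\bd$ such that $\bu^{\bd}x$ is a polynomial divisible by no
$u_i$. We first give a direct proof of the denominator theorem of
\cite[Theorem 3]{CK}.

\begin{lemma}\label{lem:den}
For every module $M$, we have $\den(X_M)=\ddim M$. Consequently,
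$\den(X_{\bd})=\bd$ for every $\bd\in\Z^{Q_0}$.
\end{lemma}

\begin{proof}
This is clear if $Q$ has one vertex, so assume that it has $n\ge2$. Let
$\bd=\ddim M$ and fix a vertex. Number the vertices increasingly along the
arrows, in such a way that the fixed vertex is $i$ and that the vertices $j>i$
are exactly the ends of the non-trivial paths starting at $i$. Order monomials
lexicographically, reading the exponents in the order
$u_i,u_{i+1},\dots,u_n,u_{i-1},\dots,u_1$.

Let $S$ consist of the sinks and of the vertices $j>i$. The first variable
occurring in $p_jq_j$ divides $p_j$ if $j\in S$, and divides $q_j$ otherwise.
So $q_j<p_j$ for $j\in S$, and $p_j<q_j$ for $j\notin S$. The smallest of the
monomials $\bp^{\bd-\be}\bq^{\be}$ is therefore
$\prod_{j\notin S}p_j^{d_j}\prod_{j\in S}q_j^{d_j}$. It is attained only for
the vector $\be$ which equals $\bd$ on $S$ and vanishes elsewhere. No arrow
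leaves $S$, so $\Gr_{\be}(M)$ is a point and this monomial has coefficient $1$
in the polynomial $\bu^{\bd}X_M$. It is not divisible by $u_i$, because an
arrow $i\to j$ forces $j\in S$ and an arrow $j\to i$ forces $j\notin S$.
\end{proof}

Let $\cM(Q)$ be the set of cluster monomials, that is, of monomials in the
variables of a single cluster. The Caldero-Keller correspondence
\cite[Theorem 4]{CK} identifies it with the set of characters of rigid objects
of the cluster category. In terms of modules (see \cite{BMRRT}), this reads
\begin{equation}\label{eq:CK}
\cM(Q)=\{\bu^{\ba}X_M\mid M\text{ rigid},\ \ba\in\N^{Q_0},\
a_i\dim M_i=0\text{ for all }i\}.
\end{equation}

\begin{prop}[{\cite[Proposition 4.1]{Dupont}}]\label{prop:monomials}
Let $Q$ be an acyclic quiver.
\begin{enumerate}
\item A cluster monomial $x=\bu^{\ba}X_M$, written as in \eqref{eq:CK},
satisfies $x=X_{\ddim M-\ba}=X_{\den(x)}$.
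\item The generic variable $X_{\bd}$ is a cluster monomial if and only if some
rigid module has dimension vector $[\bd]_+$.
\item We have $\cM(Q)\subset\cG(Q)$, with equality exactly when $Q$ is Dynkin.
\end{enumerate}
\end{prop}

\begin{proof}
The orbit of a module $M$ in its representation space has codimension
$\dim\Ext^1(M,M)$, see \cite{CB}. If $M$ is rigid, this orbit is open and meets
$U_{\ddim M}$, so that $X_M=X_{\ddim M}$. Together with \eqref{eq:CK} and Lemma
\ref{lem:den}, this gives (1), (2) and the inclusion in (3).

If $Q$ is Dynkin, each $\rep(Q,\bd)$ has finitely many orbits by Gabriel's
theorem. One of them is open, and it consists of rigid modules. If $Q$ is not
Dynkin, some non-zero $\bd\in\N^{Q_0}$ satisfies $\langle\bd,\bd\rangle\le0$.
No module $M$ of this dimension vector is rigid, since rigidity would give
$\langle\bd,\bd\rangle=\dim\End(M)>0$.
\end{proof}

\section{The affine case}\label{section:affine}

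We start with the multiplicative property of \cite[Section 3]{Dupont}, which
holds for every acyclic quiver. It rests on the identity
$X_{M\oplus N}=X_MX_N$ of \cite{CC} and on a standard dominance argument
(compare \cite{CBS}).

\begin{lemma}\label{lem:product}
Let $M^1,\dots,M^r$ be modules with $\Ext^1(M^a,M^b)=0$ for $a\ne b$. Set
$\bd^a=\ddim M^a$ and $\bd=\sum_a\bd^a$. Then the morphism
$$\phi:\prod_iGL(d_i,\C)\times\prod_a\rep(Q,\bd^a)\longrightarrow\rep(Q,\bd),
\qquad(g,(N^a))\longmapsto g\cdot\bigoplus_aN^a$$
is dominant, and $X_{\bd}=\prod_aX_{\bd^a}$.
\end{lemma}

\begin{proof}
The normal space to the orbit of $\bigoplus_aM^a$ is
$\bigoplus_{a,b}\Ext^1(M^a,M^b)$. Varying the $N^a$ accounts for the summands
with $a=b$, and the others vanish. So the differential of $\phi$ at
$(1,(M^a))$ is onto, and $\phi$ is dominant. The non-empty open set
$\phi^{-1}(U_{\bd})$ then contains a point with $N^a\in U_{\bd^a}$ for all $a$,
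and we evaluate the character at this point.
\end{proof}

Now let $Q$ be affine, with minimal positive imaginary root $\delta$. We use
the following classical facts \cite{CB}. All the $\delta_i$ are positive, and
$\langle\delta,\be\rangle=-\langle\be,\delta\rangle$ for all $\be$. An
indecomposable module $N$ is regular if and only if
$\langle\delta,\ddim N\rangle=0$. A module with endomorphism ring $\C$ is rigid
or has dimension vector $\delta$. The indecomposable regular modules form
infinitely many tubes, each tube contains a module of dimension vector
$\delta$, and there are no extensions between different tubes.

\begin{prop}[{\cite[Proposition 5.7]{Dupont}}]
If $Q$ is affine, then
$$\cG(Q)=\cM(Q)\sqcup\{X_\delta^kX_E\mid k\ge1,\ E\text{ regular and rigid}\},$$
where $E=0$ is allowed.
\end{prop}

\begin{proof}
Let $\bd\in\Z^{Q_0}$. By Kac's canonical decomposition \cite{Kac}, $[\bd]_+$ is
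the dimension vector of a direct sum $\bigoplus_aM^a$ with $\End(M^a)=\C$ and
$\Ext^1(M^a,M^b)=0$ for $a\ne b$. If all the $M^a$ are rigid, then
$X_{\bd}\in\cM(Q)$ by Proposition \ref{prop:monomials}. Otherwise, $k\ge1$ of
them have dimension vector $\delta$, and the sum $E$ of the others is rigid.
Then $\bd=[\bd]_+$, and $X_{\bd}=X_\delta^kX_E$ by Lemma \ref{lem:product} and
Proposition \ref{prop:monomials}. For a summand $N$ of $E$, the numbers
$\langle\delta,\ddim N\rangle$ and $\langle\ddim N,\delta\rangle$ are
non-negative and opposite. So they vanish, and $E$ is regular.

Conversely, let $E$ be regular and rigid, let $k\ge1$, and set
$\bd=k\delta+\ddim E$. Apply Lemma \ref{lem:product} to $E$ and to $k$ modules
of dimension vector $\delta$, taken in distinct tubes which contain no summand
of $E$. This gives $X_\delta^kX_E=X_{\bd}$. If this were a cluster monomial,
the open orbit of a rigid module would meet the image of $\phi$. That module
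would have a rigid summand of dimension vector $\delta$, which contradicts
$\langle\delta,\delta\rangle=0$.
\end{proof}

\end{document}
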